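# Fermion-antifermion Bargmann-Wigner solutions: classification, three-dimensional configurations, and the U(1) charge

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the free fermion-antifermion pairs whose current satisfies Proca's equations with twice the fermion mass. The known solutions contain one or two momenta. We show that the current is always a sum of plane waves, which excludes normalizable packets. If its momenta do not accumulate, as in any periodic volume, they are the 1, 2, 4 or 8 vertices of a rectangular box, and we find all the allowed spin configurations. Three new families result: a two-momentum family with independent spins, a four-momentum family, and a three-dimensional eight-momentum family, which is necessarily generated by one constant chiral spinor. All satisfy London's equations. Maxwell's equations and quantization relate the charge to the volume of the pair. The previously proposed value $g^2=1/4\pi$ corresponds to one choice of volume, and the three-dimensional solutions realize every positive value.

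## 1 Introduction

Composite models describe bosons through fermion bilinears, as in the Nambu-Jona-Lasinio model [1] and Bjorken's dynamical photon [2]. For free fields, the idea goes back to de Broglie's fusion method [3] and underlies the Bargmann-Wigner equations [4], which describe a massive vector with two Dirac indices. Fusion treats the constituents as having no relative motion [5].

Besprosvany [6] found that this restriction can be relaxed. If the fermion and the antifermion are superpositions of the same two momenta, with opposite relative signs, the interference terms cancel and their current still satisfies Proca's equations. He placed these solutions at zero order in an expansion of the U(1) theory, derived London's equations, and argued that quantization fixes the charge. That work does not determine whether more momenta are possible, and it lists three-dimensional effects among the pending problems. We know of no later extension. Products of Laplace eigenfunctions have been studied with different aims [7].

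In this paper we classify the pairs. We start from arbitrary positive-energy superpositions, discrete or continuous. The one hypothesis of the classification is that the current has finitely many modes below each energy. The proof uses the theorem of supports [8], Delaunay cells on the mass hyperboloid [9], and the Thomas-Wigner rotation [10]. The eight-momentum family is written with the known construction of Dirac solutions from Klein-Gordon ones [11].

Section 2 states the zero-order problem, and Section 3 presents its solutions. Section 4 derives the charge relation, Section 5 treats London's equations, and Section 6 draws conclusions. Appendixes A-E contain the detailed proofs.

## 2 U(1) expansion at zero order

We use $\hbar=c=1$, Gaussian units, the metric $(+,-,-,-)$ and a mass $m>0$. At zero order in the expansion of Ref. [6], the fermions are free and their c-number current is the source of the U(1) field:

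$$(i\gamma\cdot\partial-m)\psi=(i\gamma\cdot\partial-m)\chi=0,\qquad \partial^\nu(\partial_\nu A_\mu-\partial_\mu A_\nu)=4\pi g\,j_\mu ,\tag{1}$$

$$j^\mu=B^\mu(\chi,\psi)\equiv\chi^TC\gamma^\mu\psi,\qquad C=i\gamma^2\gamma^0 .\tag{2}$$

Here $\psi$ describes the fermion and $\chi$ is the charge conjugate of the antifermion wave function, so both have positive energy. The form $B$ is symmetric. Equation (1) gives $\partial\cdot j=0$, and Proca's equations with mass $2m$ reduce to

$$(\Box+4m^2)\,j^\mu=0 .\tag{3}$$

Let $H=\{p^2=m^2,\ p^0>0\}$ and $S_p=\ker(\gamma\cdot p-m)$. We consider all nonzero solutions

$$\psi=\int_He^{-ipx}d\mu(p),\qquad \chi=\int_He^{-ipx}d\nu(p),\tag{4}$$

where $\mu,\nu$ are spinor-valued measures whose total variation grows at most polynomially. This class contains plane-wave sums, Fourier series, square-integrable packets, and cylindrical and spherical waves. Positivity of the energy makes the convolution defining $j$ well defined.

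The plane-wave amplitudes are $u_p=\mu(\{p\})$ and $w_p=\nu(\{p\})$, both in $S_p$. We write $\Lambda$ for the set of momenta at which both are nonzero.

## 3 Dirac pairs and Bargmann-Wigner solutions

Every solution of Eq. (3) defines the symmetric Bargmann-Wigner field $(i\gamma\cdot\partial+2m)(\gamma\cdot j)C$. For $p,q\in H$ one has $(p+q)^2\ge4m^2$, with equality only at $p=q$. Equation (3) thus requires all interference between different momenta to cancel.

**Theorem 1.** *If a pair (4) satisfies Eq. (3), then*

$$j=\sum_{p\in\Lambda}B(w_p,u_p)\,e^{-2ipx}\neq0,\qquad \operatorname{supp}\mu=\operatorname{supp}\nu=\overline\Lambda .\tag{5}$$

*In particular, neither constituent is square integrable over space.*

The proof is in Appendix B.

To describe the spins we use the chiral representation. A spinor in $S_p$ is $u=(\xi,\eta)$, with

$$\eta=P\xi,\qquad P=(p^0+\mathbf p\cdot\boldsymbol\sigma)/m,\qquad\det P=1 .$$

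Up to a positive factor, the pure boost from $q$ to $p$ acts on $\xi$ as $L_{pq}=1+P^{-1}Q$. A Klein-Gordon solution $\phi$ of mass $m$ and a constant two-spinor $\zeta$ give the Dirac solution [11]

$$\Psi_\zeta[\phi]=(\phi\,\zeta,\ \mathcal D\phi\,\zeta),\qquad\mathcal D=\frac im(\partial_t-\boldsymbol\sigma\cdot\nabla).\tag{6}$$

A *$d$-box* is a set of $2^d$ momenta in $H$ which, in some Lorentz frame, read

$$(E,\ s_1k_1,\dots,s_dk_d,\ 0,\dots),\qquad s_i=\pm1,\quad k_i>0 .$$

**Theorem 2.** *A pair (4) produces a solution of Eq. (3) with finitely many modes below each energy if and only if $\psi$ and $\chi$ are sums of nonzero plane waves over one $d$-box, with the following amplitudes. The constants $\kappa,c$ are nonzero.*

- *$d=0$. The spinors $u_p,w_p$ are arbitrary.*
- *$d=1$, aligned. The spinors $u_p,u_q$ are arbitrary, $w_p=\kappa u_p$, and $w_q=-\kappa u_q$.*
- *$d=1$, twisted. The spinors $u_q,w_q$ are linearly independent, and*
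$$\xi(u_p)=cL_{pq}\,\xi(u_q),\qquad\xi(w_p)=-cL_{pq}\,\xi(w_q).\tag{7}$$
- *$d=2$. One has $w_p=\kappa s_1s_2u_p$. With the vertices numbered cyclically, $u_1,u_2,u_4$ are subject only to*
$$(\xi_1\wedge\xi_2)(\eta_1\wedge\eta_4)+(\xi_1\wedge\xi_4)(\eta_1\wedge\eta_2)=0,\tag{8}$$
*and $u_3$ is the unique solution of*
$$B(u_1,u_3)=B(u_2,u_4).\tag{9}$$
- *$d=3$. Up to parity, $\psi=\Psi_\zeta[\phi_+]$ and $\chi=\kappa\Psi_\zeta[\phi_-]$, where*
$$\phi_\pm=e^{-iEt}\prod_{i=1}^3\left(a_ie^{ik_ix^i}\pm b_ie^{-ik_ix^i}\right),\qquad a_ib_i\ne0 .\tag{10}$$

The first two cases contain the solutions of Ref. [6]. The other three are new.

*Proof.* By Theorem 1, both wave functions are sums over the locally finite set $\Lambda$. Call two distinct points of $\Lambda$ a *simple pair* if their sum is not the sum of another pair in $\Lambda$. The interference term of a simple pair must vanish by itself.

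Appendix A shows that a simple pair is aligned or twisted, that three simple pairs cannot form a triangle, and that four simple pairs forming a rectangle are aligned. Appendix C shows that a locally finite set without such triangles is either a box or contains an infinite square lattice on a null hyperplane. Appendix E excludes the lattice.

Thus $\Lambda$ is a box. Its sides are simple pairs, which settles $d\le1$ and gives $w_p=\kappa s_1\cdots s_du_p$ for $d\geq2$. With these signs, the terms from sides and body diagonals cancel by the symmetry of $B$. Only face diagonals remain, so Eq. (3) is equivalent to Eq. (9) on every face. Appendix D solves these conditions. ∎

The three-dimensional family can be checked directly. By Eq. (A1) and the product rule, any two Klein-Gordon solutions satisfy

$$B^\mu(\Psi_\zeta[\phi_-],\Psi_\zeta[\phi_+])=\zeta^T\epsilon\,\sigma^\mu\,\mathcal D\Phi\;\zeta,\qquad\Phi=\phi_+\phi_-,\tag{11}$$

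where $\epsilon=i\sigma_2$ and $\sigma^\mu=(1,\boldsymbol\sigma)$. Take $\zeta=(1,0)^T$, $\phi_+=e^{-iEt}\prod\cos k_ix^i$ and $\phi_-=e^{-iEt}\prod\sin k_ix^i$. Then

$$j^\mu=\frac im\Big(-(\partial_x+i\partial_y),\ \partial_t-\partial_z,\ i(\partial_t-\partial_z),\ \partial_x+i\partial_y\Big)\Phi,\qquad\Phi=\frac{e^{-2iEt}}8\prod_{i=1}^3\sin2k_ix^i ,\tag{12}$$

and $\Phi$ has mass $2m$.

One may also impose the stronger condition that the whole product $\psi\chi^T+\chi\psi^T$ solve the Bargmann-Wigner equations. *Among the pairs of Theorem 2, this holds exactly in the first two cases.* There the product has no interference terms. In the other cases such a term survives, because $S_p\cap S_q=0$ for $p\neq q$. This is immediate for a twisted pair, while on a face cancellation would require $u_1\parallel u_2$ or $u_1\parallel u_4$. In the new families, therefore, the interference cancels in the vector bilinear, which is the one that enters Eq. (1), and persists in the tensor bilinear.

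## 4 Quantization and the charge

Consider a solution of Theorem 2 in the frame of its box and in a periodic volume $V$. Normalize each constituent to one particle:

$$V\sum_pu_p^\dagger u_p=V\sum_pw_p^\dagger w_p=1 .$$

The field that the pair generates through Eq. (1), with no free radiation added, is

$$A_\mu=-\frac{\pi g}{m^2}\,j_\mu .\tag{13}$$

As in Ref. [6], we require it to carry one quantum of a Proca field. The real field $A+A^*$ then has energy $\omega=2E$, which means

$$\frac{2\omega}{4\pi}\int_V(-A^*\!\cdot A)\,d^3x=1.\tag{14}$$

**Proposition 3.** *Equation (14) is equivalent to*

$$g^2=\frac{m^2EV}{\pi R},\qquad R=V^2\sum_p\left[(u_p^\dagger u_p)(w_p^\dagger w_p)+|u_p^\dagger w_p|^2\right]\in(0,2].\tag{15}$$

*The solutions (12) attain every $g^2>0$.*

*Proof.* For $u,w\in S_p$, the Pauli completeness relation in the rest frame gives

$$-B(u,w)^*\!\cdot B(u,w)=(\bar uu)(\bar ww)+|\bar uw|^2 .$$

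Since $\bar uw=(m/E)u^\dagger w$, orthogonality of the modes yields $\int_V(-j^*\!\cdot j)=m^2R/(E^2V)$. Substitution in Eq. (14) gives Eq. (15). The bound $R\le2$ follows from the Cauchy-Schwarz inequality.

In Eq. (12), take $k_i=k$, $V=(2\pi/k)^3$ and $E^2=m^2+3k^2$. The identity $1+P^2=(2E/m)P$ gives the normalized weights $Vu_p^\dagger u_p=(E+s_3k)/8E$. Hence $R=(1+k^2/E^2)/4$ and

$$g^2=\frac{32\pi^2m^2}{m^2+4k^2}\left(3+\frac{m^2}{k^2}\right)^{3/2}.\tag{16}$$

This decreases continuously from $\infty$ to $0$ as $k$ grows. ∎

Reference [6] obtains $g^2=1/4\pi$ by also assigning unit Klein-Gordon norm to $j/(2m)^2$. For normalized constituents, and in the present conventions, that norm is $R/(4m^2EV)$. Setting it to one selects the volume $V=R/(4m^2E)$, for which Eq. (15) indeed gives $1/4\pi$. Without this additional condition, the zero-order equations and the one-particle normalizations determine the size of the cell for a given charge, and leave the charge free.

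## 5 London's equations for the pair

Equation (13) can be written in London's form [12],

$$g\,j_\mu=-\frac{m^2}{\pi}A_\mu .\tag{17}$$

At $g^2=1/4\pi$ this is the relation of Ref. [6]. It holds for every $g$, with a coefficient independent of the box and the spins.

Conversely, Eq. (17) and Maxwell's equations imply Eq. (3). Theorems 1 and 2 therefore also describe the pairs that obey this superconductivity condition. Such a pair can form a standing wave in all three directions. It cannot be localized in infinite space, and in a periodic volume it contains at most eight momenta.

## 6 Extensions and conclusions

The one- and two-momentum solutions are the first members of a finite sequence, which ends with a chiral three-dimensional configuration. For a single pair in a periodic volume, the classification is complete.

The restrictions in Eq. (4) are necessary. If both energy signs are admitted, replacing $e^{-iEt}$ by $\cos Et$ in $\phi_+$ and by $\sin Et$ in $\phi_-$ gives, through Eq. (11), solutions with sixteen momenta. If spatial growth is admitted, $\phi_\pm=e^{-imt}f_\pm(x+iy)$ give solutions for arbitrary entire functions $f_\pm$.

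One case within Eq. (4) remains open: infinitely many plane waves whose momenta accumulate at a finite point. Theorem 1 applies to it, but Theorem 2 does not. All results concern the zero order of the expansion, and we have not computed interaction corrections.

## Appendix A: Spinor identities and simple pairs

In the chiral representation $C=\operatorname{diag}(\epsilon,-\epsilon)$, so

$$B^\mu(u,u')=\xi^T\epsilon\sigma^\mu\eta'+\xi'^T\epsilon\sigma^\mu\eta\quad\longleftrightarrow\quad B(u,u')=\xi\eta'^T+\xi'\eta^T.\tag{A1}$$

The arrow is a linear isomorphism between vectors and $2\times2$ matrices, under which the Minkowski square is proportional to the determinant. Current conservation reads $(p+q)\cdot B(u_p,u_q)=0$.

**The kernel of $B$.** Represent an element of $S_p\otimes S_q$ by $Z=\sum\xi\xi'^T$. Its image satisfies $B^T=PZ+QZ^T$. Since $P+Q$ is invertible, the equation $B=0$ determines the symmetric part of $Z$ from the antisymmetric part. The kernel thus has dimension at most one. The identity $\epsilon M^T=(\operatorname{adj}M)\epsilon$ shows that it contains $L_{pq}\epsilon$, whose determinant is $(p+q)^2/m^2\ne0$. It contains no matrix of rank one, so

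$$B(u,u')\neq0\quad\text{for all nonzero }u\in S_p,\ u'\in S_q .\tag{A2}$$

**Simple pairs.** Let $\Xi_p$ have columns $\xi(u_p),\xi(w_p)$. A simple pair satisfies $B(u_p,w_q)+B(w_p,u_q)=0$, that is,

$$\Xi_p\sigma_1\Xi_q^T=c'L_{pq}\,\epsilon .$$

If $c'=0$, then $w_p=\kappa u_p$ and $w_q=-\kappa u_q$, and the pair is aligned. If $c'\neq0$, both matrices are invertible and

$$\Xi_p\sigma_3\propto L_{pq}\Xi_q,\tag{A3}$$

which is Eq. (7). The rank of $\Xi_p$ distinguishes the two types, so simple pairs with a common point have the same type.

**Triangles.** Three aligned pairs in a triangle would give $\kappa=-\kappa$. Three twisted pairs would make $L_{pq}L_{qr}L_{rp}$ proportional to the traceless matrix $\Xi_p\sigma_3\Xi_p^{-1}$. However,

$$\operatorname{tr}L_{pq}L_{qr}L_{rp}=4+4(p\cdot q+q\cdot r+r\cdot p)/m^2>0 .$$

Geometrically, a twisted triangle needs a Wigner rotation by $\pi$. The rotation angle is the area of a hyperbolic triangle [10], which is always smaller.

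**Rectangles.** Four twisted pairs around a rectangle would give $L_{12}L_{23}\propto L_{14}L_{43}$. With $Y=P_2-P_1$ and $Y'=P_4-P_1$,

$$P_1L_{12}L_{23}=\sum_iP_i-YP_2^{-1}Y',\qquad P_1L_{14}L_{43}=\sum_iP_i-Y'P_4^{-1}Y .$$

In the frame of the rectangle, $Y\propto\sigma_1$ and $Y'\propto\sigma_2$. Both matrices have trace $8E/m$, while their $\sigma_3$ components are nonzero and opposite. They are not proportional, so the rectangle is aligned.

## Appendix B: Momentum support

**Lemma.** *Let $n$ be future timelike, and suppose that $n\cdot p'$ has a unique minimizer $p$ on $\operatorname{supp}\mu$ and a unique minimizer $q$ on $\operatorname{supp}\nu$. Then $p+q\in\operatorname{supp}\hat j$.*

*Proof.* The functions $F=e^{ipz}\psi(z)$ and $G=e^{iqz}\chi(z)$ are holomorphic for $z=x-iy$ with $y$ future timelike. Choose spinor bases in which all their components $h_1,\dots,h_8$ have $K=0$ in their Fourier support. This is possible because, for each of $F$ and $G$, the linear functionals without that property form a proper subspace.

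The theorem of supports states that, for compactly supported distributions, the convex hull of the support of a convolution is the sum of the convex hulls of the supports [8]. Apply it to the parts of the $\hat h_a$ with $n\cdot K\le1$, which alone contribute near $K=0$. It follows that $h=\prod h_a$ has $0$ in its Fourier support. Hence

$$\sup_x|h(x-isn)|\ge e^{-o(s)}\qquad(s\to\infty).$$

Indeed, a bound $e^{-\varepsilon s}$ along a sequence would make $\hat h$ vanish on test functions supported in $n\cdot K<\varepsilon/2$. Each $h_a(x-isn)$ is bounded for $s\geq1$. There are therefore points $z_s=x_s-isn$ with $|h_a(z_s)|\ge e^{-o(s)}$ for all $a$.

On the ball $|z-z_s|\le\delta s$ we have $|h_a|\le Ce^{s\tau(\delta)}$ with $\tau(\delta)=o(\delta)$. To see this, let $|n'-n|\le\delta$ and let $K$ be in the support of $\hat h_a$. Then $-n'\cdot K\le\delta|K|$, and by uniqueness of the minimizer the $K$ with $n'\cdot K<0$ tend uniformly to zero with $\delta$.

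The functions $f_a(w)=\log|h_a(z_s+\delta sw)|$ are subharmonic on the unit ball. They satisfy $f_a\le M$ and $f_a(0)\ge-M$, where $M=s\tau+o(s)$. The mean value inequality gives $\|f_a\|_{L^1}\le CM$. The Riesz representation then bounds $\|\nabla f_a\|_{L^1}$ by $CM$ on the half ball. So at some point $z$ of the ball, for all $a$,

$$|h_a(z)|\ge e^{-C'M},\qquad|\partial h_a(z)|\le\frac{C'M}{\delta s}|h_a(z)| ,$$

with an absolute constant $C'$.

Dirac's equation reads $(\gamma\cdot p-m)F=-i\gamma\cdot\partial F$, and similarly for $G$. For small $\delta$ and large $s$, the unit spinors $F/|F|$ and $G/|G|$ at $z$ are thus as close as we wish to $S_p$ and $S_q$. By Eq. (A2) and compactness,

$$|B(G,F)(z)|\ge c_0\,e^{-2C'M}.$$

If $p+q\notin\operatorname{supp}\hat j$, there is $\varepsilon>0$ such that $n'\cdot K\ge\varepsilon$ on the Fourier support of $B(G,F)$, for all $n'$ near $n$. Then $|B(G,F)(z)|\le Ce^{-\varepsilon s}$. Choosing $\delta$ with $2C'\tau<\varepsilon$ gives a contradiction. ∎

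*Proof of Theorem 1.* Equation (3) says that $\hat j$ is carried by $2H$, whose preimage under addition is the diagonal of $H\times H$. A product measure charges the diagonal only at common atoms. This gives the sum in Eq. (5), and Eq. (A2) gives $\operatorname{supp}\hat j=2\overline\Lambda$.

The minimum of $n\cdot p'$ over a closed subset of $H$ is concave in $n$. It is differentiable for almost every $n$, and there the minimizer is unique. For almost every $n$, the lemma thus gives $p(n)=q(n)\in\overline\Lambda$. If $n$ tends to a point of $\operatorname{supp}\mu$, then $p(n)$ tends to that point. Hence $\operatorname{supp}\mu=\overline\Lambda$, and the same holds for $\nu$. In particular $\Lambda$ is not empty. ∎

## Appendix C: Geometry of the momenta

Write $(a,b)=-a\cdot b$ and $|a|^2=(a,a)$. Distinct points of $H$ satisfy $|q-p|^2=2p\cdot(q-p)>0$.

**Proposition.** *Let $\Lambda\subset H$ be nonempty and locally finite, with no triangle of simple pairs. Then either $\Lambda$ is a box, or there is a future null vector $\ell$ such that the minimizers of $\ell\cdot p$ on $\Lambda$ form, modulo $\ell$, a full square lattice.*

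For future timelike $n$, let $F_n$ be the finite set of minimizers of $n\cdot p$ on $\Lambda$. These sets are the Delaunay cells. If $p,q\in F_n$, any pair with the same sum lies in $F_n$. When $F_n=\{p,q\}$, we call $q-p$ an *edge at $p$*. The endpoints of an edge form a simple pair. We use two standard facts.

(i) If $n\cdot a\ge0$ for every edge $a$ at $p$, then $p\in F_n$. This holds because the Voronoi cell $\{n:p\in F_n\}$ is a locally finite convex polyhedron whose facets correspond to the edges at $p$.

(ii) The sides of the polytope spanned by $F_n$ are edges, as one sees by perturbing $n$.

**Step 1: Integrality.** For every edge $a=p_1-p_0$ and every $q\in\Lambda$,

$$(q-p_0,a)\in|a|^2\,\mathbb Z .\tag{C1}$$

Suppose otherwise. Take $n$ with $F_n=\{p_0,p_1\}$, and a point $q$ violating (C1) with least $n\cdot q$. Any other pair with sum $p_0+q$ contains a violating point, so its second point lies in $F_n$. The pair must be $\{p_1,q-a\}$. But $q-a\in H$ implies $(q-p_0,a)=|a|^2$. Thus $\{p_0,q\}$ is simple. Likewise $\{p_1,q\}$ is simple, since $q+a\in H$ implies $(q-p_0,a)=0$. This is a forbidden triangle.

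As for root systems, distinct edges $a,a'$ at one point then satisfy $(a,a')\le0$. A positive product would be at least $\max(|a|^2,|a'|^2)$, contradicting $|a-a'|^2>0$.

**Step 2: Orthogonal edges span a box.** Let $a_1,\dots,a_d$ be mutually orthogonal edges at $p$, so $d\le3$. The vector $n=p+\frac12\sum a_i$ is future timelike. For an edge $a$ at $p$,

$$2n\cdot a=|a|^2-\sum_i(a_i,a).$$

This vanishes for the $a_i$ and is positive for the other edges. By (i) and (ii), $F_n$ contains $p$ and consists of points $p+\sum t_ia_i$. The $t_i$ are integers by (C1), and the mass shell requires $\sum t_i(t_i-1)|a_i|^2=0$. So $t_i\in\{0,1\}$.

If three vertices of a face of this box belong to $\Lambda$, so does the fourth, or they would form a forbidden triangle. Hence $F_n$ is the whole box. We call two points *boxed* if they lie in one such box.

**Step 3: Corners.** A *corner* is a pair of distinct, nonorthogonal edges $a,a'$ at a point $p$, its apex. Its *ends* are $p+a$ and $p+a'$, and its *span* is $|a-a'|^2$.

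If corners exist, their spans have a minimum $D$. To see this, fix edges $b_1,\dots,b_r$ spanning the same vector space as all the edges, and put $\beta=a-a'$. The system

$$\sum_it_i\,\frac{(b_i,b_j)}{|b_j|^2}=\frac{(\beta,b_j)}{|b_j|^2}$$

is solvable and has integer data. It therefore has a solution in $M^{-1}\mathbb Z^r$, where the integer $M$ depends only on the $b_i$. Then $|\beta|^2=\sum t_i(b_i,\beta)$. Each nonzero term is an integer multiple of $|b_i|^2/M$, with $b_i$ not orthogonal to $a$ or to $a'$. By (C1), nonorthogonal edges have commensurable squared lengths, so these $|b_i|^2$ are mutually commensurable. All spans thus lie in finitely many cyclic subgroups of $\mathbb R$, and a minimum exists. If there are no corners, put $D=\infty$.

*Claim: if $|q-p|^2\le D$, then $p,q$ are boxed or are the ends of a corner.*

Fix $p$ and use induction on $|q-p|^2$. For $q\ne p$, fact (i) with $n=p$ gives an edge from $q$ to a point $q'$ closer to $p$. By induction and the definition of $D$, the points $p,q'$ are boxed. Write $p=q'+\sum a_i$, with orthogonal edges $a_i$ at $q'$, and put $b=q-q'$. If $b$ is one of the $a_i$, or is orthogonal to all of them, then $p,q$ are boxed. Otherwise

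$$|q-p|^2=|b|^2+\sum_i\left[|a_i|^2-2(a_i,b)\right].$$

Every term is positive, and some corner $(a_i,b)$ already contributes at least $D$. So there is only one $a_i$, which proves the claim.

If there are no corners, the edges at $p$ are mutually orthogonal and every point is boxed with $p$. Then $\Lambda$ is a box.

**Step 4: A shortest corner generates a lattice.** Let $a_1,a_2$ be a corner at $p$ with span $D$ and ends $p_1,p_2$. The vector $n=p_1+p_2$ has positive product with every edge at $p$, so $F_n=\{p\}$. This argument applies to any corner, so the sum of the ends determines the apex.

The triangle $p,p_1,p_2$ forces a second representation $p_1+p_2=p_3+p_4$, for which $|p_3-p_4|^2=D$. The points $p_3,p_4$ are not boxed, since Step 2 would place them in $F_n$. By the claim they are the ends of a corner $a_3,a_4$, whose apex is again $p$.

For $i=1,2$ one has $|p_i-p_3|^2+|p_i-p_4|^2=D$. Both terms are less than $D$, so $a_1,a_2$ are orthogonal to $a_3,a_4$. The vector

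$$\ell=a_1+a_2=a_3+a_4$$

is then orthogonal to all four edges. It is future null, and $|a_i|^2=D/4$. Since $\ell\cdot a\ge0$ for every edge at $p$, fact (i) applied to $\ell+\varepsilon p$ shows that $p$ minimizes $\ell\cdot q$ on $\Lambda$.

Every minimizer has the form $p+r_1a_1+r_2a_3+t\ell$. Here $r\in\mathbb Z^2$ by (C1), and $t$ is fixed by the mass shell. Any pair with the same sum as two minimizers consists of minimizers. Two such pairs have equal sums exactly when they have the same midpoint and length in $\mathbb Z^2$. In particular, adjacent sites form simple pairs.

The absence of triangles now gives two rules. Three occupied vertices of a unit square force the fourth. An occupied site with two opposite neighbors occupied has all four occupied. Starting from the origin and its four neighbors, these rules fill $\mathbb Z^2$. ∎

## Appendix D: Spin configurations on rectangles and boxes

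For a nonzero $u_i\in S_{p_i}$, put $v_i=B(u_i,u_i)\leftrightarrow2\xi_i\eta_i^T$. This is a nonzero null vector orthogonal to the timelike $p_i$. It is therefore not a multiple of a real vector, and cannot be orthogonal to three independent real vectors. For a side $ij$ define

$$x_{ij}=(\xi_i\wedge\xi_j,\ \eta_i\wedge\eta_j)\in\mathbb C^2,\qquad\langle x,x'\rangle=x^{(1)}x'^{(2)}+x^{(2)}x'^{(1)} .$$

By Eq. (A1), $v_1\cdot B(u_j,u_k)$ is a fixed nonzero multiple of $\langle x_{1j},x_{1k}\rangle$.

**Rectangles.** Let $K=p_1+p_3=p_2+p_4$. By Eq. (A2), $B(u_1,\cdot)$ maps $S_{p_3}$ isomorphically onto the two-dimensional space orthogonal to $K$ and $v_1$. So Eq. (9) has a solution $u_3$, necessarily unique and nonzero, exactly when $\langle x_{12},x_{14}\rangle=0$. This is Eq. (8), and it settles $d=2$. The same orthogonality holds at each vertex.

Call a side *flat* if $x_{ij}=0$, or equivalently $v_i\parallel v_j$. Two flat sides cannot meet, since $v_i$ would be orthogonal to three independent momenta.

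Suppose the opposite sides $12$ and $34$ are flat. Write $u_2=(\alpha\xi_1,\alpha'\eta_1)$ and $u_4=(\beta\xi_3,\beta'\eta_3)$. The matrices $\xi_1\eta_3^T$ and $\xi_3\eta_1^T$ are independent, because $14$ is not flat. Equation (9) then gives $\alpha\beta'=\alpha'\beta=1$, so $\alpha'/\alpha=\beta'/\beta\equiv\rho$. This has two consequences.

(a) The vectors $x_{14}$ and $x_{23}$ are parallel.

(b) The half-turn of the rectangle takes $v_1$ to a multiple of $v_3$. Indeed, $\xi_1$ and $\xi_3$ are eigenvectors of $P_1^{-1}P_2$ and $P_3^{-1}P_4$ with the same simple eigenvalue $\rho$.

**Boxes with a vertex free of flat sides.** Let $d=3$. At such a vertex the three vectors $x_{ij}$ are nonzero and mutually orthogonal in $\mathbb C^2$. They must lie on one isotropic line, that is, on a coordinate axis. This property passes along every side that is not flat. It reaches all vertices, because flat sides do not meet.

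So all the $\xi$ are parallel, or all the $\eta$ are. Up to parity, $\xi_p=\varphi_p\zeta$. Then $B(u_p,u_q)=\varphi_p\varphi_q\,\zeta[(P+Q)\zeta]^T$, and Eq. (9) becomes $\varphi_1\varphi_3=\varphi_2\varphi_4$ on every face. This says that $\varphi$ is a product of functions of $s_1,s_2,s_3$, which is Eq. (10).

**Boxes with a flat side at every vertex.** We show that these do not occur. Let $e_\mu$ be the axes of the box frame. On each face, the nonzero vector (9) is orthogonal to the four $v_i$ and to the center of the face, so these five vectors cannot span $\mathbb C^4$. Up to relabeling, a cube has two kinds of perfect matchings.

In the first, the four flat sides are parallel to $e_1$. By (b), $v\propto(v^0,0,s_2v^2,s_3v^3)$. None of $v^0,v^2,v^3$ vanishes, or $v$ would be orthogonal to three independent real vectors. These four vectors and the center $Ee_0+k_1e_1$ span $\mathbb C^4$, a contradiction.

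In the second, the flat sides are parallel to $e_1$ on the face $s_3=1$ and to $e_2$ on the face $s_3=-1$. By (b) and the same remark on components, we can normalize

$$v=W+s_2e_2\quad(s_3=1),\qquad v=W'+s_1e_1\quad(s_3=-1).$$

Here $W,W'$ lie in the complex span of $e_0,e_3$, satisfy $W^2=W'^2=1$, and are not real. The faces $s_2=1$ and $s_1=1$ require

$$Ee_0-k_2W\parallel W',\qquad Ee_0-k_1W'\parallel W .$$

If $W\parallel W'$, then $W=\pm e_0$ is real. Otherwise $Ee_0-k_2W=k_1W'$. Squaring shows that $W^0$ is real, and then $v\cdot p=EW^0-k_3W^3-k_2=0$ shows that $W^3$ is real. Both alternatives are contradictions, which settles $d=3$.

## Appendix E: Exclusion of the infinite lattice

On the lattice of Appendix C, Appendix A gives $w_r=\kappa(-1)^{r_1+r_2}u_r$. The diagonals of a square of side one or two are the only pairs with their sum. Equation (3) therefore requires the following relations and all their translates:

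$$B(u_{00},u_{11})=B(u_{10},u_{01}),\tag{E1}$$

$$B(u_{00},u_{22})=-B(u_{20},u_{02}).\tag{E2}$$

We show that they are incompatible.

**Rescaling.** Suppose that $u_r=\varphi_r\hat u_r$ on a half-plane, where $\hat u$ also satisfies (E1). Then $\varphi_{00}\varphi_{11}=\varphi_{10}\varphi_{01}$ on every unit square, so $\varphi_{00}\varphi_{22}=\varphi_{20}\varphi_{02}$. Thus $\hat u$ satisfies (E2) too. By Eq. (A2), this is impossible if $B(\hat u_r,\hat u_{r'})$ depends only on the total momentum.

**A constant parameter.** Two edges at a site are independent and orthogonal to $\ell$, while the momentum of the site is not. So, as in Appendix D, at most one side at each site is flat. The horizontal vectors $x_{rr'}$ at a site are orthogonal to the vertical ones. They therefore lie on one line, and the vertical ones lie on its orthogonal line.

These lines agree at the ends of a side that is not flat. They also agree across a flat side: either the other three sides of an adjoining square are not flat, or property (a) applies. Hence there is one $\lambda\in\mathbb C\cup\{\infty\}$ such that

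$$\xi\wedge\xi'=\pm\lambda\,\eta\wedge\eta',\tag{E3}$$

with the upper sign on horizontal sides and the lower sign on vertical ones. If $\lambda=0$ or $\infty$, all the $\xi$ or all the $\eta$ are parallel, and rescaling gives a contradiction. Assume $\lambda\neq0,\infty$.

**Light-front variables.** After a Lorentz transformation, and for some $h>0$,

$$P=\begin{pmatrix}1&\bar k\\k&1+|k|^2\end{pmatrix},\qquad k=h(r_1+ir_2).$$

Parametrize $u$ by $y=(a,b)$, with $\xi=(b-\bar ka,\ a)$ and $\eta=(b,\ a+kb)$. For two sites put $\Delta=k'-k$, $k_0=(k+k')/2$ and $X(y,y')=ab'+a'b$. Then

$$\xi\wedge\xi'=\bar\Delta aa'-y\wedge y',\qquad\eta\wedge\eta'=\Delta bb'-y\wedge y',$$

$$B_{21}=X,\qquad B_{11}=2bb'-\bar k_0X+\tfrac12\bar\Delta\,y\wedge y',\qquad B_{22}=2aa'+k_0X+\tfrac12\Delta\,y\wedge y'.\tag{E4}$$

Current conservation determines $B_{12}$ from these entries and the total momentum.

For a unit step in direction $i$, Eq. (E3) becomes $y'\wedge T_iy=0$, where

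$$T_1=1-\lambda+hN,\qquad T_2=1+\lambda-ihN,\qquad N(a,b)=(\lambda b,a).$$

The $T_i$ commute and are self-adjoint for $X$. Their determinants are $(1-\lambda)^2-h^2\lambda$ and $(1+\lambda)^2+h^2\lambda$, which cannot both vanish.

**One $T_i$ is singular.** Its kernel and image are the two eigenlines of $N$, which the other, invertible, matrix preserves. Either every $y_r$ lies in the kernel, or $y_r$ lies in the image on a half-plane. In both cases $y_r$ has constant direction on a half-plane. For constant $y$, Eq. (E4) depends only on the total momentum, and rescaling gives a contradiction.

**Both $T_i$ are invertible.** Now $y_r\propto\hat y_r=T_1^{r_1}T_2^{r_2}y_0$. We check that $\hat y$ satisfies (E1) by comparing the pairs $(y,T_1T_2y)$ and $(T_1y,T_2y)$. They have the same $X$ and $k_0$, with $\Delta=h(1+i)$ and $h(-1+i)$, respectively. With $\vartheta=a^2-\lambda b^2$,

$$y\wedge T_1T_2y=h[1+\lambda-i(1-\lambda)]\vartheta,\qquad T_1y\wedge T_2y=-h[1+\lambda+i(1-\lambda)]\vartheta .$$

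In the difference of the two values of $B_{11}$, the first and last terms of Eq. (E4) give $2ih^2\vartheta$ and $-2ih^2\vartheta$. For $B_{22}$ they give $-2i\lambda h^2\vartheta$ and $2i\lambda h^2\vartheta$. So (E1) holds, and by rescaling $\hat y$ satisfies (E2).

By self-adjointness, the $21$ entry of (E2) reads $2X(\hat y_{11},\hat y_{11})=0$. Thus $ab=0$ at every site. For a nonzero $y$ with $ab=0$, the same condition on $T_1y$ forces $\lambda=1$, while on $T_2y$ it forces $\lambda=-1$. This contradiction excludes the lattice. ∎
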